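\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\runin}[1]{\medskip\noindent\refstepcounter{subsection}\textbf{\thesubsection\ #1. }}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\rr}{r_{\Rm}}

\begin{document}
\title{\textbf{A monotone curvature integral and $L^1$ bounds\\ for Type I Ricci flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
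\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Gianniotis and Leskas that the curvature of a closed type--I Ricci flow stays bounded in $L^1$. We show that a corrected scalar curvature integral, weighted by the pointed entropy, decreases from each scale to the next. The proof needs no neck regions, no bi--Lipschitz maps and no \L ojasiewicz inequality.
\end{abstract}

\section{Introduction}

Let $g(t)$, $t\in[0,T)$, be a solution of the Ricci flow equation
\[
\partial_t g=-2\Ric
\]
on a closed connected manifold $M$ of dimension $n\ge2$, with $T<\infty$. The flow is of type I if its curvature is at most a multiple of $(T-t)^{-1}$. Its singularities are then modelled on smooth non--flat shrinking solitons \cite{Nab,EMT,MM}. Such a soliton has at most $n-2$ Euclidean factors, and equality holds only for the cylinders $\mathbb S^2\times\mathbb R^{n-2}$ and $\mathbb{RP}^2\times\mathbb R^{n-2}$. On these, volume is lost exactly as fast as curvature is gained, so $L^1$ is the critical norm for the curvature. Gianniotis and Leskas \cite[Theorem 1.1]{GL} proved that this norm stays bounded. The purpose of this paper is to give a simpler proof of their result.

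\begin{theorem}\label{main}
Let $(M^n,g(t))_{t\in[0,T)}$ be a smooth closed Ricci flow with
\[
|\Rm|\le \frac{C_I}{T-t},\qquad \nu(g(0),2T)\ge-\Lambda .
\]
Then, for every $t\in[0,T)$,
\[
\int_M|\Rm|\,dV_{g(t)}\le C(n,C_I,\Lambda)\,\frac{\vol_{g(0)}(M)}{T}.
\]
\end{theorem}

Earlier, Gianniotis obtained $L^p$ bounds for $p<1$ in \cite{G1} and the case $n=3$ in \cite{G3}. The proof in \cite{GL} is a neck decomposition in the manner of \cite{JN,CJN}. It rests on the neck structure theorem of \cite{G3}, which uses the theory of splitting maps in \cite{G2}. Without the type--I assumption, an $L^1$ bound was proved by Fang--Li \cite{FL} for $n\le4$ and recently by Li \cite{Li} for all $n$. Li's argument has no neck decomposition. It uses the structure theory of Ricci flow limit spaces together with bi--Lipschitz heat coordinates, whose construction relies on the estimates behind the strong uniqueness of cylindrical tangent flows. Each of these proofs of an $L^1$ bound has to keep a map to a Euclidean space from degenerating over arbitrarily many scales.

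Our argument, which is confined to type--I flows, only ever compares two consecutive scales. Translate time so that the slice of interest is $t=0$, write $\tau=-t$ and let $R$ be the scalar curvature. The central quantity is
\begin{equation}\label{F}
F=R+\tau\,(2|\Ric|^2-R^2).
\end{equation}
There are three steps.
\begin{enumerate}
\item The time derivative of $F\,dV$ is a divergence plus an error which is \emph{quadratic} in the deviation of the Ricci tensor from that of a cylinder. This is a direct computation, Lemma \ref{conservation}.
\item If the pointed entropy drops by at most $\epsilon^2$ at sufficiently many points of high curvature, then near them this deviation is $O(\epsilon)$. This is Theorem \ref{splitting}. The error in the first step is therefore at most a constant times the entropy drop.
\item If $F\,dV$ is weighted by a large power of the exponential of minus the entropy, then the decrease of the weight pays for the error. Where the second step does not apply, half of the weighted mass is lost anyway. This gives the monotonicity Theorem \ref{monotone}.
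\end{enumerate}
Theorem \ref{main} follows from a telescoping sum. We also recover the two stronger statements from which it is deduced in \cite{GL}: the integral estimate for the curvature radius, in Theorem \ref{radius}, and the covering by regular balls of bounded $(n-2)$--content, in Corollary \ref{cover}.

Several ingredients are adapted from earlier work. Sorting balls by the $(n-2)$--content of their entropy pinched points comes from \cite{JN,CJN,GL}. The qualitative part of Theorem \ref{splitting} is the cone splitting principle of \cite{CN}, as used for type--I flows in \cite{G1,GL}. Differences of heat kernel potentials serve as splitting functions in \cite{Bam}. Sharp Hessian bounds for splitting functions in terms of the entropy drop are found in \cite{CJN,G2,FL}, and auxiliary points are selected by averaging in \cite{CJN,FL}. Lemma \ref{surface} is a quantitative form of the well known proof, by the Kazdan--Warner identity, that solitons on $\mathbb S^2$ are round \cite[Chapter 5]{CK}. Kleiner--Lott \cite{KL2} balanced the growth of $R$ against the loss of volume to obtain $L^p$ bounds, $p<1$, in dimension three. To our knowledge, the use of \eqref{F} and the weighted monotonicity are new.

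\section{Preliminaries}

This section fixes notation and lists the classical results that the proof uses.

\runin{A priori assumptions and bounded geometry}
Let $\W(g,f,\tau)$ and $\mu(g,\tau)$ be Perelman's functionals \cite[\S3]{Per}, and let $\nu(g,\tau)=\inf_{0<s<\tau}\mu(g,s)$. As in \cite{GL}, $\F=\F(n,C_I,\Lambda)$ is the class of closed connected Ricci flows $(M^n,g(t))_{t\in[-2,0]}$, smooth up to $t=0$, such that
\[
|\Rm|\le C_I/\tau,\qquad \nu(g(-2),4)\ge-\Lambda .
\]
Here and below $\tau=-t$. The monotonicity of $\mu$ gives $\nu(g(t),2\tau)\ge-\Lambda$. Hence $\F$ is preserved by the rescalings $r^{-2}g(r^2t)$, $0<r\le1$. We write $d_t$, $dV_t$ and $\vol_t$ for distance and volume at time $t$, and $B_t(X,r)$ for the open $r$--neighbourhood of a point or set $X$.

By Shi's estimates \cite{Shi}, Perelman's non--collapsing theorem \cite[\S4]{Per} and \cite{CGT}, the metrics $\tau^{-1}g(t)$, $0<\tau\le7/4$, have \emph{bounded geometry}: each derivative of the curvature is bounded above, and the injectivity radius below, in terms of $n,C_I,\Lambda$. The metrics $g(t)$ are uniformly equivalent on compact intervals of negative times. By \cite{H2}, every pointed sequence in $\F$ subconverges smoothly to a complete flow on $(-7/4,0)$.

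The distance estimate \cite[Lemma 8.3(b)]{Per} gives $\partial_td_t\ge-C/\sqrt\tau$, and the maximum principle gives $R\ge-n/2$ on $[-1,0]$. Thus there is $K=K(n,C_I)>0$ with
\begin{align}
d_s&\le d_t+K\sqrt{|s|}&&\text{for }-2\le s\le t<0,\label{dist}\\
dV_0&\le e^{n/2}\,dV_t&&\text{for }-1\le t\le0.\label{volume}
\end{align}
We fix once and for all $L=K+5$.

Given a parameter $\ell>0$, the \emph{curvature radius} of $x\in M$ is
\[
\rr(x)=\sup\big\{r\in(0,1]:\ |\Rm|\le r^{-2}\text{ on }B_{-r^2}(x,\ell r)\times[-r^2,0]\big\}.
\]
By continuity the supremum is attained and $\rr$ is upper semicontinuous. On each flow in $\F$ it has a positive lower bound, and $|\Rm|(x,0)\le\rr(x)^{-2}$. For Theorem \ref{main} it is enough to take $\ell=1$.

We use pseudolocality in the following form \cite[Theorem 10.3]{Per}, \cite{Lu}.
\begin{itemize}
\item[(P)] There are $\sigma,\delta>0$, depending on $n$, with the following property. If at time $-r^2$ the ball $B_{-r^2}(y,\sigma r)$ has $|\Rm|\le(\sigma r)^{-2}$ and at least $1-\delta$ times the Euclidean volume, then $|\Rm|(y,t)\le r^{-2}$ for all $t\in[-r^2,0]$.
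\end{itemize}

\runin{Pointed entropy}
Let $u_x=(4\pi\tau)^{-n/2}e^{-f_x}$ be the conjugate heat kernel based at $(x,0)$, and set
\[
\W_x(\tau)=\W(g(t),f_x(\cdot,t),\tau),\qquad E_x=2\tau(\Ric+\nabla^2f_x)-g .
\]
By \cite[\S3 and \S9]{Per}, see also \cite{KL}, we have $-\Lambda\le\W_x\le0$ and
\begin{equation}\label{entropy}
\W_x(\tau_1)-\W_x(\tau_2)=\int_{-\tau_2}^{-\tau_1}\frac1{2\tau}\int_M|E_x|^2u_x\,dV_t\,dt,\qquad \tau_1<\tau_2 .
\end{equation}
There is $H=H(n,C_I,\Lambda)$ such that, for $0<\tau\le7/4$,
\begin{equation}\label{kernel}
-H\le f_x(y,t)\le H\big(1+d_t(x,y)^2/\tau\big).
\end{equation}
Indeed, the lower bound is the parabolic mean value inequality for $u_x$, which has mass one, on the time interval $[t,t/2]$. For the upper bound, $f_x$ is at most the reduced distance \cite[Corollary 9.5]{Per}. Test the latter with the path that rests at $x$ until backward time $\tau/2$ and then follows a minimizing $g(t)$--geodesic to $y$. By \eqref{kernel} and interior estimates, all derivatives of $f_x$ are uniformly bounded at bounded distance from $x$, on compact subintervals of $(-7/4,0)$.

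Drop the index $x$ and let $w=\tau(2\Delta f-|\nabla f|^2+R)+f-n$. The identities $\dv\Ric=\frac12dR$ and $\dv\nabla^2f=d\Delta f+\Ric(\nabla f)$ give
\begin{equation}\label{bianchi}
dw=\dv E-E(\nabla f),\qquad \tau\,dR=2\tau\Ric(\nabla f)+d\tr E-\dv E .
\end{equation}
The conjugate heat equation and \cite[Proposition 9.1]{Per} read, respectively,
\begin{equation}\label{evolution}
(\partial_t-\Delta)(\tau f)=-w-\frac n2,\qquad(\partial_t+\Delta)w=2\langle\nabla f,\nabla w\rangle+\frac{|E|^2}{2\tau}.
\end{equation}

\runin{Solitons and surfaces}
A \emph{shrinker at scale $\tau$} is a complete connected $(N^m,g,f)$ with $\Ric+\nabla^2f=g/(2\tau)$. We need three facts.
\begin{itemize}
\item[(S1)] On a shrinker, $f$ attains its minimum at a point $o$, and
$f(y)-f(o)\ge\frac14\big(d(o,y)/\sqrt\tau-5m\big)_+^2-m/2$ for all $y$ \cite[Lemma 2.1]{HM}. In particular a flat shrinker is $\mathbb R^m$, since $f$ is then proper and strictly convex.
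\item[(S2)] A non--flat two--dimensional shrinker of bounded curvature is a round $\mathbb S^2$ or $\mathbb{RP}^2$ \cite{H1,BM}.
\item[(S3)] For any metric on $\mathbb S^2$, with Gauss curvature $\kappa$, the conformal vector fields $Z$ form a six--dimensional space, by uniformization, and satisfy $\int Z(\kappa)\,dA=0$ \cite{KW,BE}.
\end{itemize}

\section{Regularity and quantitative splitting}

Here we compare the times $-1$ and $-\theta$, where $0<\theta\le L^{-2}$. Define the \emph{entropy drop} at $x$ and the \emph{cylindrical deviation} of the flow by
\[
\PP(x)=\W_x(\theta/2)-\W_x(3/2),\qquad
\D=\tau^{3/2}|\nabla\Ric|+\min_\Pi|2\tau\Ric-\Pi| ,
\]
where $\Pi$ ranges over the orthogonal projections of rank two of the tangent space. Note that $\PP\ge0$, and that $\D\le C(n,C_I)$ for $\tau\le1$. Our aim is to bound $\D$ linearly by $\sqrt{\PP}$.

\runin{Two linear estimates}
The first estimate turns \eqref{entropy} into a pointwise bound, with no loss in the exponent.

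\begin{lemma}\label{regularity}
For a flow in $\F$, a point $x\in M$ and $\rho>0$,
\[
|E_x|+|\nabla E_x|+|\nabla^2E_x|\le C(n,C_I,\Lambda,\theta,\rho)\sqrt{\PP(x)}\quad\text{on }B_{-1}(x,\rho)\times[-1,-\theta].
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the $L^2$ norm on $\Omega=B_{-1}(x,\rho+1)\times(-3/2,-\theta/2)$. By \eqref{entropy} and \eqref{kernel}, $\|E\|^2\le C\PP(x)$.

Let $\Delta_{\rm Lic}$ be the Lichnerowicz Laplacian. Along a Ricci flow, $\partial_t-\Delta_{\rm Lic}$ annihilates $\Ric$, hence also $2\tau\Ric-g$, and it maps $\nabla^2h$ to $\nabla^2(\partial_t-\Delta)h$ for any function $h$ \cite[Chapter 2]{CLN}. Therefore \eqref{evolution} gives, with $\beta=dw$,
\begin{equation}\label{system}
(\partial_t+\Delta)\beta=b*\nabla\beta+b*\beta+b*E,\qquad(\partial_t-\Delta)E=b*E-2\nabla\beta .
\end{equation}
Each $b$ stands for a tensor which is uniformly bounded on $\Omega$ together with each of its derivatives. In the term $d|E|^2=2\langle\nabla E,E\rangle$ we have treated $\nabla E$ as such a coefficient.

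Let $0\le\zeta\le1$ be a Lipschitz cutoff with compact support in $\Omega$. It vanishes at both ends of the time interval, so the sign of $\partial_t$ plays no role when we integrate by parts. Test the first equation of \eqref{system} with $\zeta^4\beta$, and the first identity of \eqref{bianchi} with $\zeta^2\beta$. This yields
\[
\|\zeta^2\nabla\beta\|\le C\big(\|\zeta\beta\|+\|E\|\big),\qquad
\|\zeta\beta\|^2\le C\|E\|\big(\|\zeta^2\nabla\beta\|+\|\zeta\beta\|\big).
\]
Hence $\|\zeta\beta\|\le C\|E\|$.

Suppose that the spatial derivatives of $\beta$ and $E$ of order at most $m$ are bounded in $L^2$ by $C\|E\|$ on a subcylinder of $\Omega$. Apply $\nabla^m$ to \eqref{system}. Testing the first equation with a cutoff times $\nabla^m\beta$ gives the same bound for $\nabla^{m+1}\beta$ on a slightly smaller cylinder. Testing the second with a cutoff times $\nabla^mE$ then gives it for $\nabla^{m+1}E$. By induction all spatial derivatives are bounded in this way, and by \eqref{system} so are all time derivatives. The Sobolev inequality finishes the proof.
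\end{proof}

The second estimate will be applied to the cross--sections of an almost cylinder.

\begin{lemma}\label{surface}
Let $h_i$ be metrics on $\mathbb S^2$ or $\mathbb{RP}^2$, with Gauss curvatures $\kappa_i$, that converge smoothly to a metric. Suppose that functions $f_i$ and constants $\lambda_i$ satisfy
$|\nabla^2f_i-(\lambda_i-\kappa_i)h_i|\le\epsilon_i$. Then
\[
\|\lambda_i-\kappa_i\|_{L^2}+\|\nabla f_i\|_{L^2}\le C\epsilon_i,
\]
with $C$ independent of $i$.
\end{lemma}

\begin{proof}
Passing to the double cover, we may work on $\mathbb S^2$. The operator $S_i$ that sends a vector field $V$ to the trace--free part of $\mathcal L_Vh_i$ is elliptic. By (S3) its kernel has dimension six, and the same holds for the limit metric. So the first positive eigenvalue of $S_i^*S_i$ is the seventh, and it has a positive limit. Since $S_i\nabla f_i=O(\epsilon_i)$, the elliptic estimate shows that the $L^2$ projection $Z_i$ of $\nabla f_i$ to $\ker S_i$ satisfies $\|\nabla f_i-Z_i\|_{H^1}\le C\epsilon_i$.

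Put $\varphi=\lambda_i-\kappa_i$. Then $\Delta f_i=2\varphi+O(\epsilon_i)$, while $\int\varphi\dv Z_i=0$ by (S3). Thus
\[
2\int\varphi^2\le\int\varphi\dv(\nabla f_i-Z_i)+C\epsilon_i\|\varphi\|_{L^2}\le C\epsilon_i\|\varphi\|_{L^2}.
\]
This bounds $\varphi$. The Poincar\'e inequality then gives $\|\nabla f_i\|_{L^2}\le C\|\Delta f_i\|_{L^2}\le C\epsilon_i$.
\end{proof}

\runin{Quantitative splitting}
On a cylinder, a unit ball of $g(-1)$ has volume of order $\theta$ at time $-\theta$. The next result says that a set of pinched points whose neighbourhood has this much volume forces the flow to be cylindrical, with a linear rate.

\begin{theorem}\label{splitting}
For every $v>0$ there are $\theta=\theta(n,C_I,\Lambda,v)\in(0,L^{-2}]$ and $C=C(n,C_I,\Lambda,v,\ell)$ with the following property. Consider a flow in $\F$, a number $\epsilon>0$ and a set $X\subset B_{-1}(p,L)$ such that
\[
\rr<\sqrt\theta\ \text{ and }\ \PP\le\epsilon^2\ \text{ on }X,\qquad
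\vol_{-\theta}B_{-\theta}(X,L\sqrt\theta)\ge v\theta .
\]
Then $\D\le C\epsilon$ on $B_{-1}(p,2)\times[-1,-\theta]$.
\end{theorem}

\begin{proof}
Choose $\theta\le L^{-2}$ with $C_1\sqrt\theta<v$, where $C_1=C_1(n,C_I,\Lambda)$ is the constant in \eqref{tube} below. If no $C$ works, there are flows $(M_i,g_i(t),p_i)$, sets $X_i$ and numbers $\epsilon_i$ as in the statement, and points $(y_i,t_i)\in B_{-1}(p_i,2)\times[-1,-\theta]$, with
\begin{equation}\label{contra}
\D(y_i,t_i)>i\,\epsilon_i .
\end{equation}
Since $\D$ is bounded, $\epsilon_i\to0$. Let $x_i^0,\dots,x_i^J$ be a maximal $\sqrt\theta$--separated subset of $X_i$ at time $-\theta$. Its cardinality is bounded. After passing to a subsequence, $J$ is constant, the flows converge to $(M_\infty,g(t),p)$, the points $(y_i,t_i)$ converge, $x_i^a\to x^a$, and $f_i^a:=f_{x_i^a}\to f^a$ smoothly. By Lemma \ref{regularity}, each $(M_\infty,g(t),f^a)$ is a shrinker at scale $\tau$ for $t\in[-1,-\theta]$. Moreover,
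\begin{equation}\label{large}
\vol_{-\theta}\bigcup_aB_{-\theta}(x^a,3L\sqrt\theta)\ge v\theta .
\end{equation}

\emph{Step 1: the limit splits off $\mathbb R^{n-2}$.} The functions $z^a=\tau(f^a-f^0)$ have zero Hessian for $t\in[-1,-\theta]$. By \eqref{bianchi}, the function $w$ of each $f^a$ is constant in space, so \eqref{evolution} shows that $dz^a$ is independent of $t$. The inner products $\langle dz^a,dz^b\rangle$ are also independent of $t$, because $\Ric$ vanishes on parallel vector fields. Let $k$ be the dimension of the span of the forms $dz^a$. They split $(M_\infty,g(-\theta))=N\times\mathbb R^k$, and the projection $z$ to $\mathbb R^k$ is $1$--Lipschitz for $g(-1)$ as well. In particular $|z(x^a)-z(p)|\le L$.

At time $-\theta$ the mixed components of $\nabla^2f^0$ vanish, and $f^a-f^0$ depends only on $z$. Hence $f^a=f_N+q_a(z)$, where $f_N$ is a shrinker potential on $N$ at scale $\theta$ which does not depend on $a$. By \eqref{kernel}, $f^a(x^a)\le\inf f^a+2H$, and so $f_N(x^a)\le\inf f_N+2H$. By (S1), the $N$--components of all the points $x^a$ lie within $C(n,H)\sqrt\theta$ of a single point $o$. The union in \eqref{large} is therefore contained in the product of $B_N(o,(C(n,H)+3L)\sqrt\theta)$ with a Euclidean ball of radius $4L$. Since $|\Rm|\le C_I/\theta$ on $N$, volume comparison gives
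\begin{equation}\label{tube}
v\theta\le C_1\,\theta^{(n-k)/2},
\end{equation}
with $C_1$ independent of $\theta$. By the choice of $\theta$ we get $k\ge n-2$.

\emph{Step 2: the factor $N$ is a closed surface.} Suppose that $g(-\theta)$ is flat. Then it is Euclidean, by (S1). For large $i$ we can apply (P), with $r=\sqrt\theta$, at every point of $B_{-\theta}(x_i^0,\ell\sqrt\theta)$. This gives $\rr(x_i^0)\ge\sqrt\theta$, contrary to the hypothesis. So $k=n-2$, and $N$ is $\mathbb S^2$ or $\mathbb{RP}^2$ by (S2).

\emph{Step 3: the linear rate.} Relabel so that $dz^1,\dots,dz^{n-2}$ are independent. From now on we work on $(M_i,g_i(t_i))$, with $\tau=-t_i$ and $f=f_i^0$. Put $z_i^a=\tau(f_i^a-f)$ for $1\le a\le n-2$. The maps $(z_i^1,\dots,z_i^{n-2})$ converge smoothly to a submersion whose fibres are the copies of the closed surface $N$. Hence, for large $i$, the component $\Sigma_i$ of the fibre through $y_i$ is diffeomorphic to $N$, and its induced metric $h_i$ converges smoothly. The estimates below hold near $\Sigma_i$, with constants independent of $i$.

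By Lemma \ref{regularity}, $2\nabla^2z_i^a=E_{x_i^a}-E_{x_i^0}$ is $O(\epsilon_i)$ in $C^2$. Let $\Pi$ be the orthogonal projection onto $\bigcap_a\ker dz_i^a$. Then $\nabla\Pi$ and the second fundamental form of $\Sigma_i$ are $O(\epsilon_i)$. By the Ricci identity, $\Rm(\cdot,\cdot)\nabla z_i^a$ is $O(\epsilon_i)$ in $C^1$. Up to an error of this size, $\Rm$ thus equals $\Rm(\Pi\cdot,\Pi\cdot,\Pi\cdot,\Pi\cdot)$, which is a curvature tensor on a plane. Taking traces, and using the Gauss equation for the curvature $\kappa_i$ of $\Sigma_i$, we find
\begin{equation}\label{ricci}
\Ric=\tfrac12R\,\Pi+O(\epsilon_i)\ \text{ in }C^1,\qquad\kappa_i=\tfrac12R+O(\epsilon_i).
\end{equation}
Now restrict $E_{x_i^0}=O(\epsilon_i)$ to $\Sigma_i$, and use the second identity of \eqref{bianchi}. This gives
\begin{equation}\label{ode}
\nabla^2_{\Sigma_i}f=\frac{1-\tau R}{2\tau}\,h_i+O(\epsilon_i),\qquad\nabla R=R\,\Pi\nabla f+O(\epsilon_i).
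\end{equation}
Consider the Lipschitz function $\xi=|1-\tau R|+|\Pi\nabla f|$ on $\Sigma_i$. Lemma \ref{surface}, with $\lambda_i=1/(2\tau)$, gives $\|\xi\|_{L^2}=O(\epsilon_i)$, so $\min\xi=O(\epsilon_i)$. By \eqref{ode}, $|\nabla_{\Sigma_i}\xi|\le C(\xi+\epsilon_i)$. Since $\Sigma_i$ has bounded diameter, Gronwall's inequality gives $\xi=O(\epsilon_i)$ on all of $\Sigma_i$. Hence $\tau R=1+O(\epsilon_i)$ and $\nabla R=O(\epsilon_i)$ at $y_i$. By \eqref{ricci} we conclude that $\D(y_i,t_i)=O(\epsilon_i)$, which contradicts \eqref{contra}.
\end{proof}

\section{The monotonicity theorem}

With $F$ as in \eqref{F}, define the measures
\[
d\mu_j=\max\Big\{F,\frac1{2\tau}\Big\}\,dV_t\quad\text{at }t=-\theta^j,\qquad j=0,1,2,\dots
\]
The density here lies between $1/(2\tau)$ and $C_0/\tau$, for some $C_0=C_0(n,C_I)$. To a bounded function $a_j:M\to[0,\infty)$ we associate its local supremum at the $j$th scale,
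\begin{equation}\label{phi}
\phi_j(y)=\sup\big\{a_j(x):\ d_{-\theta^j}(x,y)<L\theta^{j/2}\big\}.
\end{equation}
This function is lower semicontinuous, hence measurable. The main result of this section is the following.

\begin{theorem}\label{monotone}
There are $\theta\in(0,L^{-2}]$ and $A,c>0$, depending only on $n,C_I,\Lambda,\ell$, such that the following holds for every flow in $\F$. Let $a_0,a_1:M\to[0,\infty)$ be bounded functions with
\begin{equation}\label{weights}
a_1\le e^{-A\PP}a_0,\qquad a_1=0\ \text{ on }\{\rr\ge\sqrt\theta\}.
\end{equation}
Then $\phi_1\le\phi_0$, and
\[
\int_M\phi_0\,d\mu_0-\int_M\phi_1\,d\mu_1\ \ge\ c\int_M(\phi_0-\phi_1)\,dV_{-1}.
\]
\end{theorem}

\runin{An almost conservation law}
We begin with the computation that singles out $F$.

\begin{lemma}\label{conservation}
For a flow in $\F$ there are a smooth vector field $Y$ and a smooth function $q$ such that
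\[
\partial_t(F\,dV_t)=(\dv Y+q)\,dV_t,
\]
and on $M\times[-1,-\theta]$ we have $|\tau F-1|+|Y|\le C\D$ and $|q|\le C\D^2$, where $C=C(n,C_I,\theta)$.
\end{lemma}

\begin{proof}
Let $Q=2|\Ric|^2-R^2$. Write $\Rm(\Ric,\Ric)=\sum_{i\ne j}\sec(e_i,e_j)\lambda_i\lambda_j$, where $e_i$ is an orthonormal eigenbasis of $\Ric$ with eigenvalues $\lambda_i$. We have $\partial_tdV_t=-R\,dV_t$ and the standard equations
\[
(\partial_t-\Delta)R=2|\Ric|^2,\qquad(\partial_t-\Delta)|\Ric|^2=-2|\nabla\Ric|^2+4\Rm(\Ric,\Ric).
\]
The first says that $(\partial_t-\Delta-R)R=Q$, which cancels the term $(\partial_t\tau)Q$ in the evolution of $F=R+\tau Q$. Therefore
\begin{align*}
(\partial_t-\Delta-R)F&=\tau(\partial_t-\Delta-R)Q\\
&=\tau\big(2|\nabla R|^2-4|\nabla\Ric|^2+8\Rm(\Ric,\Ric)-6R|\Ric|^2+R^3\big).
\end{align*}
Let $Z_i=R_{jk}\nabla_jR_{ik}-\frac12R_{ik}\nabla_kR$. Commuting derivatives and using $\dv\Ric=\frac12dR$ gives
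\[
\dv Z=\nabla_iR_{jk}\nabla_jR_{ik}-\tfrac14|\nabla R|^2+\tr(\Ric^3)-\Rm(\Ric,\Ric).
\]
So the required identity holds with
\[
Y=\nabla F-8\tau Z,\qquad q=\tau\big(8\nabla_iR_{jk}\nabla_jR_{ik}-4|\nabla\Ric|^2+P(\Ric)\big),
\]
where $P(S)=8\tr(S^3)-6|S|^2\tr S+(\tr S)^3$. At an orthogonal projection $\Pi$ of rank two, this cubic vanishes together with its differential:
\[
P(\Pi)=16-24+8=0,\qquad dP_\Pi(S)=24\langle\Pi,S\rangle-24\langle\Pi,S\rangle-12\tr S+12\tr S=0 .
\]
Hence $|P(2\tau\Ric)|\le C\D^2$, and so $|q|\le C\D^2$. Finally, $|Y|\le C|\nabla\Ric|$, and $\tau F$ is a polynomial in $2\tau\Ric$ which takes the value $1$ at every such $\Pi$.
\end{proof}

\begin{remark}\upshape
The correction term in $F$ is needed. On $\mathbb S^2\times N$, with $N$ slightly curved, the rate of change of $\int R\,dV$ is of first order in the curvature of $N$.
\end{remark}

\runin{Thin and thick balls}
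Let $\{p_\alpha\}$ be a maximal $1$--separated set in $(M,g(-1))$, and let $B_\alpha=B_{-1}(p_\alpha,2)$. Dividing the functions $(2-d_{-1}(p_\alpha,\cdot))_+$ by their sum, we obtain a Lipschitz partition of unity $\chi_\alpha$ with $\chi_\alpha=0$ outside $B_\alpha$. By bounded geometry at time $-1$, the overlap and the volumes of the balls $B_\alpha$ and the gradients of the $\chi_\alpha$ are uniformly bounded, and
\[
\int_M\chi_\alpha\,d\mu_0\ge c_0=c_0(n,C_I,\Lambda)>0 .
\]
None of this involves $\theta$. We now set $v=c_0/(6C_0)$ and take $\theta$ from Theorem \ref{splitting}. In the rest of this section, $c$ and $C$ denote positive constants that depend only on $n,C_I,\Lambda,\ell$. They do \emph{not} depend on $A$, which is chosen last.

Let $a_0,a_1$ satisfy \eqref{weights}, and put $m_\alpha=\inf_{B_\alpha}\phi_0$. Suppose that $y\in B_\alpha$ and $d_{-\theta}(x,y)<L\sqrt\theta$. Since $L\sqrt\theta\le1$, \eqref{dist} gives $d_{-1}(x,y')<1+K+4=L$ for every $y'\in B_\alpha$. Thus, for every such $x$,
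\begin{equation}\label{near}
x\in B_{-1}(p_\alpha,L),\qquad a_1(x)\le e^{-A\PP(x)}a_0(x)\le e^{-A\PP(x)}m_\alpha .
\end{equation}
In particular,
\begin{equation}\label{sandwich}
\phi_1\le m_\alpha\le\phi_0\quad\text{on }B_\alpha .
\end{equation}
Call $B_\alpha$ \emph{thin} if
\[
\int_{B_\alpha}\phi_1\,d\mu_1\le\tfrac12c_0m_\alpha,
\]
and \emph{thick} otherwise. On a thick ball, the decrease of the weight controls the square of the deviation.

\begin{lemma}\label{thick}
If $B_\alpha$ is thick, then on $B_\alpha\times[-1,-\theta]$
\[
\D^2\le\frac CA,\qquad m_\alpha\D^2\le\frac CA\int_{B_\alpha}(\phi_0-\phi_1)\,dV_{-1}.
\]
\end{lemma}

\begin{proof}
All volumes in this proof are taken at time $-\theta$. By \eqref{sandwich} and thickness, $m_\alpha>0$, the function $h=\phi_1/m_\alpha$ maps $B_\alpha$ to $[0,1]$, and $\int_{B_\alpha}h\,dV_{-\theta}\ge3v\theta$. Put
\[
I=\int_{B_\alpha}(1-h)\,dV_{-\theta}.
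\]
Then $I\le C$ and $m_\alpha I\le C\int_{B_\alpha}(\phi_0-\phi_1)\,dV_{-1}$. It therefore suffices to prove $\D^2\le CI/A$.

Fix $\eta=\eta(n,C_I,\Lambda)>0$ with $\eta\vol_{-\theta}B_\alpha\le v\theta$. The set $\{h>\eta\}$ has volume at least $2v\theta$. By Markov's inequality, the set $\{1-h>I/(v\theta)\}$ has volume at most $v\theta$. So there is a set $G\subset B_\alpha$, of volume at least $v\theta$, on which
\[
\log\frac1h\le\frac{1-h}{h}\le\frac I{\eta v\theta}.
\]
Take any $\epsilon>0$ with $A\epsilon^2>I/(\eta v\theta)$. By \eqref{phi}, for each $y\in G$ there is a point $x$ with $d_{-\theta}(x,y)<L\sqrt\theta$ and $a_1(x)>e^{-A\epsilon^2}m_\alpha$. By \eqref{near} and \eqref{weights}, this point lies in $B_{-1}(p_\alpha,L)$ and satisfies $\PP(x)<\epsilon^2$ and $\rr(x)<\sqrt\theta$. The set $X$ of these points has $G\subset B_{-\theta}(X,L\sqrt\theta)$, so Theorem \ref{splitting} gives $\D\le C\epsilon$. Now let $A\epsilon^2$ decrease to $I/(\eta v\theta)$.
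\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
The inequality $\phi_1\le\phi_0$ is contained in \eqref{sandwich}. Set
\[
\Gamma=\int_M(\phi_0-\phi_1)\,dV_{-1}+\sum_{\rm thin}m_\alpha,\qquad\psi=\sum_{\rm thick}m_\alpha\chi_\alpha,
\]
and let $T_\alpha=\int\chi_\alpha\phi_0\,d\mu_0-\int\chi_\alpha\phi_1\,d\mu_1$. We always have $\int\chi_\alpha\phi_0\,d\mu_0\ge c_0m_\alpha$. Hence, for a thin ball,
\[
T_\alpha\ge\frac12\int\chi_\alpha\phi_0\,d\mu_0\ge c\int\chi_\alpha(\phi_0-\phi_1)\,dV_{-1}+c\,m_\alpha .
\]
For a thick ball, \eqref{sandwich} and the bounds $d\mu_0,d\mu_1\ge c\,dV_{-1}$ give
\begin{align*}
T_\alpha&=\int\chi_\alpha(\phi_0-m_\alpha)\,d\mu_0+\int\chi_\alpha(m_\alpha-\phi_1)\,d\mu_1-m_\alpha\int\chi_\alpha\,(d\mu_1-d\mu_0)\\
&\ge c\int\chi_\alpha(\phi_0-\phi_1)\,dV_{-1}-m_\alpha\int\chi_\alpha\,(d\mu_1-d\mu_0).
\end{align*}
Summing over all balls,
\begin{equation}\label{gain}
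\int\phi_0\,d\mu_0-\int\phi_1\,d\mu_1\ge c\,\Gamma-\int\psi\,(d\mu_1-d\mu_0).
\end{equation}

It remains to estimate the last term. If $A$ is large, Lemmas \ref{conservation} and \ref{thick} give $\tau F\ge1/2$ on the thick balls. There $d\mu_0$ and $d\mu_1$ equal $F\,dV_t$ at $t=-1$ and $t=-\theta$. Outside the thick balls, $\psi$ and $\nabla\psi$ vanish almost everywhere. Since $\psi$ is Lipschitz and independent of time, Lemma \ref{conservation} yields
\begin{align*}
\int\psi\,(d\mu_1-d\mu_0)&=\int_{-1}^{-\theta}\!\!\int_M\big(\psi q-\langle\nabla\psi,Y\rangle\big)\,dV_t\,dt\\
&\le C\int_{-1}^{-\theta}\!\!\int_M\big(\psi\D^2+|\nabla\psi|\D\big)\,dV_t\,dt .
\end{align*}
By Lemma \ref{thick} and bounded overlap, the term $\psi\D^2$ contributes at most $C\Gamma/A$. For the other term, $\sum_\alpha\nabla\chi_\alpha=0$ implies
\[
\nabla\psi=\sum_{\text{all }\alpha}(m_\alpha-\phi_0)\nabla\chi_\alpha-\sum_{\rm thin}m_\alpha\nabla\chi_\alpha
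\]
almost everywhere. By \eqref{sandwich}, $|m_\alpha-\phi_0|\le\phi_0-\phi_1$ on $B_\alpha$, and so $\int|\nabla\psi|\,dV_t\le C\Gamma$. By Lemma \ref{thick}, the term $|\nabla\psi|\D$ thus contributes at most $C\Gamma/\sqrt A$. For $A=A(n,C_I,\Lambda,\ell)$ large, the right side of \eqref{gain} is at least $c\,\Gamma/2$, which proves the theorem.
\end{proof}

\section{Applications of the monotonicity theorem}

\runin{Curvature bounds}
Summing Theorem \ref{monotone} over all scales gives a local estimate for the curvature radius. The case $U=M$ is \cite[Theorem 5.1]{GL}.

\begin{theorem}\label{radius}
For every flow in $\F$ and every open set $U\subset M$,
\[
\int_U\rr^{-2}\,dV_0\le C(n,C_I,\Lambda,\ell)\,\vol_{-1}B_{-1}(U,L).
\]
\end{theorem}

\begin{proof}
Take $\theta,A,c$ from Theorem \ref{monotone}. For $j\ge0$ define
\[
a_j(x)=\begin{cases}\exp\big(-A\,\W_x(\tfrac12\theta^j)-A\,\W_x(\tfrac32\theta^j)\big)&\text{if }x\in U\text{ and }\rr(x)<\theta^{j/2},\\0&\text{otherwise,}\end{cases}
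\]
and let $\phi_j$ be given by \eqref{phi}. The non--zero values of $\phi_j$ lie in $[1,e^{2A\Lambda}]$, and $\phi_j\equiv0$ for large $j$. Since $\frac32\theta\le\frac12$ and $\W_x$ is non--increasing,
\[
a_{j+1}(x)\le\exp\Big(-A\big[\W_x(\tfrac12\theta^{j+1})-\W_x(\tfrac32\theta^j)\big]\Big)\,a_j(x).
\]
The square bracket is the entropy drop $\PP(x)$ of the flow $\theta^{-j}g(\theta^jt)\in\F$, whose curvature radius is at most $\theta^{-j/2}\rr$. So the pair $a_j,a_{j+1}$ satisfies \eqref{weights} for that flow. Applying Theorem \ref{monotone} and scaling back, we get $\phi_{j+1}\le\phi_j$ and
\[
c\,\theta^{-j}\int_M(\phi_j-\phi_{j+1})\,dV_{-\theta^j}\le\int_M\phi_j\,d\mu_j-\int_M\phi_{j+1}\,d\mu_{j+1}.
\]
Sum over $j$ and use \eqref{volume}:
\begin{equation}\label{sum}
\int_M\sum_{j\ge0}\theta^{-j}(\phi_j-\phi_{j+1})\,dV_0\le C\int_M\phi_0\,d\mu_0\le C\vol_{-1}B_{-1}(U,L).
\end{equation}

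Let $y\in U$ have $\rr(y)<1$. Then $\phi_0(y)>0$, and we let $j$ be the last index with $\phi_j(y)>0$. For this index, $\phi_j(y)-\phi_{j+1}(y)\ge1$. Also $a_{j+1}(y)=0$, which means $\rr(y)^{-2}\le\theta^{-j-1}$. Consequently
\[
\rr^{-2}\le1+\theta^{-1}\sum_{j\ge0}\theta^{-j}(\phi_j-\phi_{j+1})\quad\text{on }U,
\]
and the theorem follows from \eqref{sum} and \eqref{volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\le T/2$ we have $|\Rm|\le2C_I/T$, and hence $\vol_{g(t)}(M)\le C(n,C_I)\vol_{g(0)}(M)$. This proves the estimate for such $t$. For $t\in(T/2,T)$, the flow $\tilde g(s)=\frac2t\,g\big(t+\frac t2s\big)$, $s\in[-2,0]$, belongs to $\F$. Apply Theorem \ref{radius} to it, with $U=M$ and $\ell=1$, and scale back. Since $t/2\le T/2$, we obtain
\[
\int_M|\Rm|\,dV_{g(t)}\le\frac Ct\vol_{g(t/2)}(M)\le\frac CT\vol_{g(0)}(M).\qedhere
\]
\end{proof}

\runin{Content estimates}
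In \cite{GL} the integral estimate is derived from a covering theorem. The implication can be reversed. The following statement contains \cite[Theorem 1.2]{GL}, on taking $\ell$ to be twice the radius parameter used there.

\begin{corollary}\label{cover}
Let $\ell\ge4K+2$. For every flow in $\F$ and every $p\in M$, the ball $B_{-1}(p,\ell)$ is covered by finitely many balls $B_{-r_b^2}(x_b,2r_b)$ with $\rr(x_b)>2r_b$ and
\[
\sum_br_b^{n-2}\le C(n,C_I,\Lambda,\ell).
\]
\end{corollary}

\begin{proof}
We first observe that
\begin{equation}\label{compare}
d_{-s^2}(x,y)<s\le\rr(y)\quad\Longrightarrow\quad\rr(x)\ge\tfrac12\rr(y).
\end{equation}
Indeed, let $r=\rr(y)$. By \eqref{dist}, the ball $B_{-r^2/4}(x,\ell r/2)$ lies in $B_{-r^2}(y,\ell r/2+(2K+1)r)$, and hence in $B_{-r^2}(y,\ell r)$.

For each $s=2^{-j}$, $j\ge2$, choose a maximal $2s$--separated subset, at time $-s^2$, of
\[
\{x\in B_{-1}(p,\ell):\ 2s<\rr(x)\le4s\},
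\]
and give its points $x_b$ the radius $r_b=s$. This produces the covering. The smaller balls $B_b=B_{-r_b^2}(x_b,r_b)$ lie in $U=B_{-1}(p,\ell+K+1)$, and those of equal radius are disjoint. Two applications of \eqref{compare} give $r_b<\rr\le8r_b$ on $B_b$. So each point lies in at most three of the balls $B_b$. Moreover $|\Rm|\le r_b^{-2}$ on $B_b\times[-r_b^2,0]$, which gives $\vol_0B_b\ge c\vol_{-r_b^2}B_b\ge c\,r_b^n$. By Theorem \ref{radius} and volume comparison at time $-1$,
\[
\sum_br_b^{n-2}\le C\sum_b\int_{B_b}\rr^{-2}\,dV_0\le C\int_U\rr^{-2}\,dV_0\le C.\qedhere
\]
\end{proof}

\begin{small}
\begin{thebibliography}{99}
\bibitem{Bam} R. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.
\bibitem{BM} J. Bernstein and T. Mettler, \emph{Two-dimensional gradient Ricci solitons revisited}, Int. Math. Res. Not. (2015), 78--98.
\bibitem{BE} J.-P. Bourguignon and J.-P. Ezin, \emph{Scalar curvature functions in a conformal class of metrics and conformal transformations}, Trans. Amer. Math. Soc. 301 (1987), 723--736.
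\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
\bibitem{CJN} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021), 407--538.
\bibitem{CN} J. Cheeger and A. Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. 191 (2013), 321--339.
\bibitem{CK} B. Chow and D. Knopf, \emph{The Ricci flow: an introduction}, Amer. Math. Soc., 2004.
\bibitem{CLN} B. Chow, P. Lu and L. Ni, \emph{Hamilton's Ricci flow}, Amer. Math. Soc., 2006.
\bibitem{EMT} J. Enders, R. M\"uller and P. Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011), 905--922.
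\bibitem{FL} H. Fang and Y. Li, \emph{Singular sets in noncollapsed Ricci flow limit spaces}, arXiv:2510.26317.
\bibitem{G1} P. Gianniotis, \emph{Regularity theory for Type I Ricci flows}, Calc. Var. Partial Differential Equations 58 (2019).
\bibitem{G2} P. Gianniotis, \emph{Splitting maps in Type I Ricci flows}, arXiv:2403.20070.
\bibitem{G3} P. Gianniotis, \emph{Diameter bounds in 3d Type I Ricci flows}, arXiv:2510.14019.
\bibitem{GL} P. Gianniotis and K. Leskas, \emph{$L^1$ curvature bounds for Type I Ricci flows}, arXiv:2510.22660.
\bibitem{H1} R. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988), 237--262.
\bibitem{H2} R. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.
\bibitem{HM} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011), 1091--1116.
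\bibitem{JN} W. Jiang and A. Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. 193 (2021), 107--222.
\bibitem{KW} J. Kazdan and F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.
\bibitem{KL} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008), 2587--2855.
\bibitem{KL2} B. Kleiner and J. Lott, \emph{Singular Ricci flows II}, arXiv:1804.03265.
\bibitem{Li} Y. Li, \emph{Bi-Lipschitz heat coordinates and $L^1$-curvature estimates for Ricci flows}, arXiv:2612.28094.
\bibitem{Lu} P. Lu, \emph{A local curvature bound in Ricci flow}, Geom. Topol. 14 (2010), 1095--1110.
\bibitem{MM} C. Mantegazza and R. M\"uller, \emph{Perelman's entropy functional at Type I singularities of the Ricci flow}, J. Reine Angew. Math. 703 (2015), 173--199.
\bibitem{Nab} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010), 125--153.
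\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.
\end{thebibliography}
\end{small}
\end{document}
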